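\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Loss}{\mathcal{L}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ver}{ver}

\title{Strategy-Proof Collective Decisions\\ with Costly Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal chooses among finitely many alternatives using information held by $n$ agents with arbitrary preferences. She cannot pay the agents, but she can verify any report at cost $c$. We find her best payoff in dominant strategies, to leading order and with the exact constant. When the composition of the population is uncertain, the optimal mechanism falls short of the first best by $(\Gamma/4+o(1))\,c\log^2 n$, where $\Gamma$ is explicit. A prior-free mechanism attains this bound. It draws each alternative with probability proportional to the inverse square of its shortfall, and audits less as the margin grows. With two alternatives, many independent agents and small $c$, dominant strategies multiply the loss of the optimal Bayesian mechanism by $\frac14\log^2(1/c)$. Uniqueness of equilibrium, in contrast, is free in the independent binary model, for any number of agents.
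\end{abstract}

\section{Introduction}

Money is rarely available to elicit information for a collective decision, and without it little can be elicited robustly. On the unrestricted domain of rankings, a rule under which honesty is a dominant strategy is a lottery over rules that listen to one agent and rules that confine the choice to two alternatives (Gibbard, 1977). This conclusion presumes that nobody can check what the agents say. Often somebody can, at a cost.

Think of a transport authority that chooses the route of a freight line from shipping volumes reported by firms. Or think of a health ministry that decides whether to fund a treatment from case counts reported by clinics. The books of any one firm or clinic can be inspected, but inspecting them all is expensive. In both cases there are many agents, their information is correlated, and large groups of them want the same outcome.

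Erlanson and Kleiner (2020, henceforth EK) found the optimal Bayesian mechanism for two alternatives and independent types. Their \emph{voting-with-evidence} mechanism checks a claim exactly when that claim alone changes the decision. It is ex-post incentive compatible but, as they point out, not strategy-proof. The failure can be severe. If enough agents on one side exaggerate, no single claim is decisive, nobody is checked, and that side always wins. This leaves open what verification can achieve when agents do not expect each other to be honest.

We answer this question for large populations. We allow any finite set of alternatives, any relation between the agents' preferences and the principal's, and both correlated and independent types. The principal may use any randomized, sequential and non-anonymous procedure. Her \emph{loss} is the gap between the first-best payoff and her payoff net of verification costs.

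A mechanism with three parts minimizes the loss to leading order. First, the principal draws a tentative decision. An alternative whose reported value is $g$ below the best one gets weight $(1+g/\sqrt{cn})^{-2}$. Second, she audits a random sample of agents, which is small when the tentative decision leads by a wide margin. Third, if she finds a lie, she verifies everyone and draws a new decision from a lottery designed to leave no liar better off. We call this the \emph{inverse-square mechanism}. Table~\ref{tab} compares its loss with three benchmarks.

\begin{table}[h]
\centering\small
\begin{tabular}{lcc}
\hline
 & Correlated types & Independent types\\
 & ($c$ fixed) & ($c\to0$, $cn\to\infty$)\\
\hline
Strategy-proof, no verification & $\Omega(n)$ & $\Omega(\sqrt n)$\\
Strategy-proof, first-best decision & $\Omega(cn)$ & $\Omega(cn)$\\
Strategy-proof, optimal & $\sim\frac{\Gamma}{4}\,c\log^2 n$ & $\sim\frac{\Gamma}{4}\,c\sqrt n\,\log^2\frac1c$\\
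Ex-post incentive compatible & $O(c)$ & $O(c\sqrt n)$\\
\hline
\end{tabular}
\caption{The principal's loss when the constant $\Gamma$ in \eqref{eq:Gamma} is positive.}\label{tab}
\end{table}

The analysis offers two lessons for design. The first is that a little verification removes almost all the inefficiency of strategy-proof choice, provided the principal accepts a small chance of error. With correlated types, she loses order $n$ if she never verifies, and again order $n$ if she insists on the best decision. An expected number of audits of order $\log^2 n$ brings the total loss down to order $\log^2 n$. The second lesson is that dominant strategies have a price, which comes from dispensing with beliefs. In EK's model, with many agents and small $c$, the price is a factor of $\frac14\log^2(1/c)$, whatever the finite distribution of types. A principal who knows the prior in that model can instead make truth-telling the unique equilibrium at no cost.

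To see where the inverse square and the squared logarithm come from, suppose alternative $a$ is reported to beat $b$ by a margin $G$. This margin could have been fabricated by about $G$ like-minded agents who rank $b$ last. In dominant strategies, such a group cannot gain by lying together, since its members could return to the truth one at a time. Suppose honesty would have given them $a$ with probability $\varepsilon$. Then their lies may escape detection with probability at most of order $\varepsilon$, which takes about $(n/G)\log(1/\varepsilon)$ audits. The error itself costs the principal about $G\varepsilon$. The sum
\[
G\varepsilon+\frac{cn}{G}\log\frac1\varepsilon
\]
is smallest at $\varepsilon=cn/G^2$. Averaging the resulting loss over the possible margins gives the squared logarithm. This reasoning considers one group and one pair of margins at a time. The work lies in showing that no mechanism evades the trade-off, and that one mechanism meets it against all patterns of lies at once.

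Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} presents the optimal mechanism and computes the price of dominant strategies. Section~\ref{sec:unique} treats unique implementation, and Section~\ref{sec:robust} treats collusion, interdependent preferences and other extensions. The longer proofs are in the Appendix.

\subsection*{Related Literature}

With two alternatives and neither money nor verification, the efficient strategy-proof rules are voting rules (Schmitz and Tr\"oger, 2012; Azrieli and Kim, 2014). Costly verification goes back to Townsend (1979). Ben-Porath, Dekel and Lipman (2014) introduced it into allocation without money, where dominant strategies come for free. Ben-Porath, Dekel and Lipman (2019) relate costly verification to games of evidence. Kattwinkel and Knoepfle (2023) allow one agent's type to be correlated with a signal of the principal. Hu and Li (2026) characterize optimal Bayesian assignment of goods of different qualities with independent types. Ertemel (2026) studies dominant-strategy audits in claims problems.

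The closest work on strategy-proof collective choice is Fotakis, Tzamos and Zampetakis (2016). For utilitarian voting, they give a truthful exponential mechanism with additive error $\varepsilon n$ that verifies $\log|A|/\varepsilon$ agents in expectation, where $A$ is the set of alternatives. They also show that a constant approximation requires $\Omega(\log|A|)$ verifications. These are worst-case results, and they guarantee a total loss of order $\sqrt n$. Our mechanism has the same worst-case order in $n$, but it adapts to the margin, and its expected loss is matched by a lower bound with the same constant. We take from their paper the idea of combining a smooth decision rule with audits so that undetected lies do no harm. Their audits need only reveal whether a report is true, whereas ours reveal the type, as in EK. Ferraioli and Ventre (2018) show that obviously strategy-proof implementation of a public project can require verifying almost everyone.

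Several other ingredients have precedents. The constraint in Lemma~\ref{lem:group} is of the kind faced by the listener in Glazer and Rubinstein (2004), and by the certification schemes of Gouleakis, Tzamos and Zampetakis (2018). Samples of size $\log(1/\varepsilon)$ divided by the relative margin are standard in risk-limiting election audits (Stark, 2010), where $\varepsilon$ is given. Inverse-square weights appear in bandit algorithms (Zimmert and Seldin, 2021). Our lower bound is a change-of-measure argument in the spirit of Lai and Robbins (1985).

Section~\ref{sec:unique} ranks the agents, as in the divide-and-conquer schemes of Segal (2003) and Winter (2004). It uses rare dictatorial lotteries, as in Abreu and Matsushima (1992). Das, Yu and Zhang (2026) design audits against adversarial equilibrium selection when fines are available.

\section{Model and Preliminaries}\label{sec:model}

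A principal chooses from a finite set $A$ with $|A|\ge2$. Each of $n$ agents privately knows his type $t_i$, which lies in a finite set $T$. An agent of type $\tau$ gets utility $u_\tau(x)$ from alternative $x$ and contributes $v_\tau(x)$ to the principal's payoff. She therefore values $x$ at
\[
V_x(t)=\sum_i v_{t_i}(x).
\]
The case $u=v$ is utilitarian, but we assume no relation between $u$ and $v$. There are no transfers. Verifying an agent reveals his type and costs the principal $c>0$.

Each type has a unique worst alternative, and $B_b$ denotes the set of types whose worst alternative is $b$. We rescale each $u_\tau$ to have minimum $0$ and maximum $1$, and let $\gamma$ be the smallest positive value of any $u_\tau$.

Write $\delta^{ab}_\tau=v_\tau(a)-v_\tau(b)$. For distinct $a,b,b'$, we assume that the vector $\delta^{ab}$ has entries of both signs and is not proportional to $\delta^{ab'}$. Thus no alternative is dominated, and three-way ties are exceptional. We measure the principal's payoff in units such that
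\begin{equation}\label{eq:units}
|\delta^{ab}_\sigma-\delta^{ab}_\tau|\le1\qquad\text{for all }a,b,\sigma,\tau .
\end{equation}
This normalization is needed only to specify the mechanism. The asymptotic formulas hold in any units.

\begin{example}\label{ex:EK}
In the symmetric finite version of EK's model, $A=\{0,1\}$, $T\subset\mathbb R$, $v_\tau(1)=\tau$ and $v_\tau(0)=0$. The types in $T^+=B_0$ favor the policy and those in $T^-=B_1$ oppose it. Every type in $T^-$ is smaller than every type in $T^+$. For a public good paid for by the principal, $T^-$ is empty.
\end{example}

By Appendix~\ref{app:rev} it suffices to consider direct mechanisms. The agents send reports $m\in T^n$, and the principal privately draws a random seed $s$. She verifies a set $S(m,t,s)$ of agents, possibly one after another, and chooses an alternative $X(m,t,s)$. The only restriction is that she cannot use what she has not seen. If $t'$ agrees with $t$ on $S(m,t,s)$, then $S$ and $X$ take the same values at $(m,t',s)$ as at $(m,t,s)$. Let $D(m,t)\in\Delta(A)$ be the distribution of $X(m,t,s)$. We call $d(t)=D(t,t)$ the \emph{decision rule}.

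\begin{definition}
A mechanism is \emph{strategy-proof} if, for all $i$, $m$ and $t$,
\[
u_{t_i}\cdot D((t_i,m_{-i}),t)\ \ge\ u_{t_i}\cdot D(m,t).
\]
It is \emph{ex-post incentive compatible} (EPIC) if this holds whenever $m_{-i}=t_{-i}$. It is \emph{Bayesian incentive compatible} (BIC) if the latter inequality holds in expectation given $t_i$.
\end{definition}

The loss of a mechanism is
\[
\Loss=\E\Big[\max_x V_x(t)-V_{X(t,t,s)}(t)+c\,|S(t,t,s)|\Big].
\]
We write $\Loss^D$ and $\Loss^B$ for its infimum over strategy-proof and over BIC mechanisms.

Let $N=(N_\tau)_{\tau\in T}$ count the agents of each type. We study two environments.
\begin{itemize}
\item[(C)] \emph{Correlated types.} A distribution $P$ is drawn from a continuous, strictly positive density $p$ on $Y=\Delta(T)$. Given $P$, types are independent draws from $P$. We put $R=n$ and $y=N/n$.
\item[(I)] \emph{Independent types.} Types are independent draws from a known $P_0$ with full support. All alternatives are in contention, in the sense that $P_0\cdot\delta^{ab}=0$ for all $a,b$. We put $R=\sqrt n$, $y=(N-nP_0)/\sqrt n$ and $Y=\{y:\sum_\tau y_\tau=0\}$, and let $p$ be the limiting normal density of $y$.
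\end{itemize}
Densities are taken with respect to Lebesgue measure in the first $|T|-1$ coordinates. In both environments $V_a-V_b=R\,\delta^{ab}\cdot y$, so $R$ is the size of a typical margin.

The following lemma is the only consequence of strategy-proofness that our lower bound uses. Throughout, $L=\{i:m_i\ne t_i\}$ is the set of liars.

\begin{lemma}\label{lem:group}
Let the mechanism be strategy-proof, and suppose all agents in $L$ have the same true type $\tau\in B_b$. Then, for every $a\ne b$,
\[
\gamma\,\Pr_s\big[X(m,m,s)=a,\ S(m,m,s)\cap L=\emptyset\big]\ \le\ 1-d_b(t).
\]
\end{lemma}

\begin{proof}
Correct the lies one at a time. Each correction weakly raises the expected value of $u_\tau$, so $u_\tau\cdot D(m,t)\le u_\tau\cdot d(t)\le 1-d_b(t)$. On the displayed event, $t$ agrees with $m$ on $S(m,m,s)$, so $X(m,t,s)=a$. Since $u_\tau\ge0$ and $u_\tau(a)\ge\gamma$, the left-hand side is at most $u_\tau\cdot D(m,t)$.
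\end{proof}

\section{The Inverse-Square Mechanism}\label{sec:main}

We first define the mechanism and state the main theorem. We then compare it with mechanisms that satisfy other requirements.

\subsection{Optimal mechanism}

At a profile $m$, the \emph{shortfall} of $x$ is $g_x(m)=\max_{x'}V_{x'}(m)-V_x(m)$. The \emph{margin} $G(m)$ is the second smallest shortfall. We say that $x$ \emph{leads} if it is the unique best alternative. Put $G_x(m)=G(m)$ if $x$ leads, and $G_x(m)=0$ otherwise. Let
\[
w=\sqrt{cn},\qquad \psi(g)=\Big(1+\frac gw\Big)^{-2},\qquad f(g)=\frac{2\log(1+g/w)}{g},
\]
with $f(0)=2/w$. Both $\psi$ and $f$ are decreasing. The \emph{exposure} of a report $\sigma$ in the comparison of $a$ with $b$ is
\[
\xi^{ab}_\sigma=\Big(\delta^{ab}_\sigma-\min_{\tau\in B_b}\delta^{ab}_\tau\Big)^+,
\]
with $\xi^{ab}=0$ if $B_b$ is empty. It is the most by which an agent who ranks $b$ last can tilt this comparison toward $a$ by reporting $\sigma$. The average exposure in a population $P$ is $\kappa_{ab}(P)=\sum_\sigma P_\sigma\xi^{ab}_\sigma$.

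For each $b$ and each $\tau\notin B_b$, fix a lottery $\zeta^{\tau,b}$ with full support such that $u_\tau\cdot\zeta^{\tau,b}\le u_\tau(b)$. Such a lottery exists because $b$ is not the worst alternative of $\tau$. Let $\beta=1/(2|A||T|)$, let $\theta$ be $\beta$ times the smallest coordinate of any of these lotteries, and let
\[
K=\max\{4|A|,\ 2|T|\log(1/\theta)\}.
\]
The \emph{inverse-square mechanism} with parameter $\eta\in(0,\frac12]$ proceeds as follows.

\begin{enumerate}
\item Draw a tentative decision $x$ with probability
\begin{equation}\label{eq:d}
d_x(m)=\frac{\psi(g_x(m))}{\sum_{x'}\psi(g_{x'}(m))}.
\end{equation}
\item Verify each agent $i$ independently with probability $1-e^{-q_i}$, where
\begin{equation}\label{eq:q}
q_i=q_i(x,m)=\frac{K}{\eta\,(w+G_x(m))}+\frac{\1\{x\text{ leads}\}}{1-\eta}\sum_{b\ne x}\xi^{xb}_{m_i}\,f(g_b(m)).
\end{equation}
If no lie is found, choose $x$.
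\item If a lie is found, verify everyone and so learn $t$. Let $b$ be a best alternative at $t$, with ties broken in a fixed order. Call a type $\tau\notin B_b$ \emph{flagged} if at least $\eta(w+G(t))/|T|$ liars have true type $\tau$. With $\1_b$ the point mass on $b$, define
\begin{align}
F(m,t)&=d(t)+\beta\sum_{\tau\text{ flagged}}\big(\zeta^{\tau,b}-\1_b\big),\label{eq:F}\\
U_x(m,t)&=d_x(m)\exp\Big(-\sum_{i\in L}q_i(x,m)\Big).\notag
\end{align}
Choose each $x$ with probability $(F_x-U_x)/(1-\sum_{x'}U_{x'})$.
\end{enumerate}

Here $U_x$ is the probability that $x$ is chosen with all lies undetected, and $F$ is the overall distribution at which the principal aims. The next lemma says that undetected lies never overshoot this target, so that step 3 is well defined.

\begin{lemma}\label{lem:feasible}
For all $m$, $t$ and $x$, we have $U_x(m,t)\le F_x(m,t)$.
\end{lemma}

\begin{remark}[Strategy-proofness]\label{rem:sp}
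The coordinates of $F$ sum to one, and step 3 is reached with probability $1-\sum_xU_x$. Hence $D(m,t)=F(m,t)$. Fix $t$ and $m_{-i}$. If agent $i$ lies instead of telling the truth, then either $F$ is unchanged or his own type becomes flagged. In the second case his utility changes by $\beta(u_{t_i}\cdot\zeta^{t_i,b}-u_{t_i}(b))\le0$. So the mechanism is strategy-proof.

Dominance can be made strict at an arbitrarily small cost. With a small probability, replace the mechanism by a \emph{spot check}. A spot check verifies one uniformly chosen agent, and selects his favorite alternative if he was honest and his worst alternative otherwise.
\end{remark}

The mechanism does not use the prior, and it comes with a guarantee at every profile.

\begin{proposition}\label{prop:point}
There is a constant $C$, depending only on $A$, $T$ and $u$, such that the loss at a truthful profile $t$ is at most
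\[
\frac{C\,cn}{\eta\,(w+G(t))}+\frac{cn}{1-\eta}\sum_{a\ne b}\1\{a\text{ leads}\}\,\kappa_{ab}(N/n)\,f(g_b(t)).
\]
In particular, for fixed $\eta$ the loss is $O(\sqrt{cn})$ at every profile.
\end{proposition}

To state the main result, let $H_{ab}\subseteq Y$ be the set of $y$ at which $a$ and $b$ are both best. Decompose Lebesgue measure along the level sets of $z=\delta^{ab}\cdot y$ as $dy=d\nu^z_{ab}\,dz$, and write $\nu_{ab}=\nu^0_{ab}$. Define
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{a\ne b}\Gamma_{ab},\qquad \Gamma_{ab}=\int_{H_{ab}}\kappa_{ab}\;p\;d\nu_{ab}.
\end{equation}
The sum is over ordered pairs, and $\kappa_{ab}$ is evaluated at $y$ in (C) and at $P_0$ in (I). Thus $\Gamma$ is the density of ties at the top, weighted by exposure. It is positive as soon as $\nu_{ab}(H_{ab})>0$ and $\xi^{ab}\neq0$ for some pair.

\begin{theorem}\label{thm:main}
In either environment, let $n$ and $c$ vary so that $w\to\infty$ and $M:=R/w\to\infty$. Then
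\[
\Loss^D=(\Gamma+o(1))\,\frac{cn}{R}\,\log^2M .
\]
The inverse-square mechanism with $\eta=(\log M)^{-1/2}$ attains this loss. In particular,
\begin{align*}
\Loss^D&=\big(\tfrac{\Gamma}{4}+o(1)\big)\,c\log^2n &&\text{in (C), for fixed $c$ and $n\to\infty$,}\\
\Loss^D&=\big(\tfrac{\Gamma}{4}+o(1)\big)\,c\sqrt n\,\log^2(1/c) &&\text{in (I), as $c\to0$ and $cn\to\infty$.}
\end{align*}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The two terms in \eqref{eq:q} explain why only worst alternatives enter $\Gamma$. Suppose the true winner is $b$. Agents who do not rank $b$ last can be threatened with something worse than the honest outcome. To deter a group of them, a fixed probability of detection is enough. The first term in \eqref{eq:q} provides it, at a cost that is only logarithmic in $M$. Agents who rank $b$ last have almost nothing to lose. Their lies must be detected with probability close to one, and the second term does this. It accounts for the whole leading-order loss.

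\subsection{The price of dominant strategies}

The next proposition gives the other rows of Table~\ref{tab}.

\begin{proposition}\label{prop:bench}
In the setting of Theorem~\ref{thm:main}, suppose $\Gamma>0$.
\begin{enumerate}
\item[(a)] Some EPIC mechanism has loss $O(cn/R)$.
\item[(b)] A strategy-proof mechanism that never verifies has loss $\Omega(R)$.
\item[(c)] A strategy-proof mechanism that always chooses a best alternative under truthful reports has loss $\Omega(cn)$.
\end{enumerate}
\end{proposition}

Dominant strategies are therefore more expensive than ex-post incentives by an unbounded factor. In EK's model we can compute the factor, and it does not depend on the distribution of types.

\begin{corollary}\label{cor:EK}
Consider Example~\ref{ex:EK} in environment (I), and suppose $T^+$ or $T^-$ has at least two elements. Then
\[
\lim_{c\to0}\ \limsup_{n\to\infty}\ \left|\frac{\Loss^D}{\Loss^B\,\log^2(1/c)}-\frac14\right|=0 .
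\]
\end{corollary}

\begin{example}\label{ex:numbers}
Suppose everyone wants a public good, $T=\{-1,1\}$, and the share $P_1$ of high types is uniformly distributed. At a tie, $\kappa_{10}=2P_1=1$, and the normalized margin $2P_1-1$ has density $\frac12$. Since $\kappa_{01}=0$, we get $\Gamma=\frac12$ and $\Loss^D\sim\frac c8\log^2n$.

Next let there be three alternatives and independent, uniformly distributed rankings, with $u$ and $v$ given by the Borda scores $2,1,0$. Each $\kappa_{ab}$ equals $\frac16$. Each normalized margin has density $1/(2\sqrt\pi)$ at zero, and half of the ties are at the top. Summing over the six ordered pairs gives $\Gamma=1/(4\sqrt\pi)$.
\end{example}

\section{Equivalence of Ex-Post and Unique Implementation}\label{sec:unique}

Strict dominance protects the principal both against bad equilibria and against misjudging the agents' beliefs. EK show that, in their model, protection of the second kind alone is free. We show that protection of the first kind alone is free as well.

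This section uses EK's model in full generality. There are two alternatives and any number of agents. Types are independent, but type spaces may be infinite, and distributions and costs may differ across agents. Every type strictly prefers one of the alternatives.

\begin{example}\label{ex:three}
Three agents want a public good. Their types are $-1$ or $1$ with equal probability, and $c$ is small. Voting-with-evidence provides the good if at least two agents report $1$. It verifies those agents if there are exactly two of them. If all three always report $1$, nobody is verified and the good is always provided. This is an equilibrium, it is the best one for the agents, and it gives the principal a payoff of zero.
\end{example}

The remedy is to make each agent's audit depend only on the tentative decision, his own report, and the reports of agents with lower indices.

\begin{theorem}\label{thm:unique}
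For every EPIC mechanism there is a mechanism with the same decision rule and the same interim verification probabilities that has the following property. For every $i$, truth-telling is optimal for agent $i$ if agents $i+1,\dots,n$ are truthful, whatever strategies agents $1,\dots,i-1$ use.

If this mechanism is replaced by a spot check with any probability $\varepsilon>0$, then truth-telling is the only profile that survives iterated deletion of strictly dominated strategies. In particular, it is the unique Bayesian Nash equilibrium.
\end{theorem}

Voting-with-evidence is EPIC and is optimal among BIC mechanisms (EK, Remark~1 and Theorem~1). Hence the optimal Bayesian payoff can be approached arbitrarily closely in a unique equilibrium.

The construction has two steps. We first average each agent's audit probability over the types of later agents, conditional on the tentative decision. This leaves expected costs unchanged, and it stops a later agent from shielding an earlier liar. Then, whenever a lie is found, we verify everyone and decide against the \emph{last} liar. An agent followed only by truthful agents knows that, if he lies, he is the last liar.

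\addtocounter{example}{-1}
\begin{example}[continued]
Suppose the tentative decision is to provide the good. Only high reports are verified. Agent 1 is verified with probability $\frac23$. Agent 2 is verified with probability $\frac12$ if agent 1 reported $1$, and for sure otherwise. Agent 3 is verified if he is decisive. Each agent is still verified with ex-ante probability $\frac14$. If all three always report $1$, the good is now provided with probability $(1-\frac13)(1-\frac14)=\frac12$, just as under honesty.
\end{example}

\section{Collusion and Robustness}\label{sec:robust}

We return to the model of Section~\ref{sec:model}.

\subsection{Collusion and interdependent preferences}

The principal may not know how the agents' preferences relate to their verifiable information. Preferences may also depend on other agents' types, or agents may pool their information and make side payments. Call a mechanism \emph{lie-proof} if $D(m,t)=d(t)$ for all $m$ and $t$. In such a mechanism no coalition can change the distribution of the decision, so truth-telling is optimal in all these cases. Conversely, a mechanism that is strategy-proof for all utility functions is lie-proof, as one sees by applying the definition to $u$ and to $-u$.

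Let $\bar\Gamma$ be defined like $\Gamma$, with every $B_b$ replaced by $T$.

\begin{theorem}\label{thm:lie}
In the setting of Theorem~\ref{thm:main}, the smallest loss of a lie-proof mechanism is $(\bar\Gamma+o(1))\frac{cn}{R}\log^2M$. It is attained by the inverse-square mechanism with every $B_b$ replaced by $T$.
\end{theorem}

When $\Gamma>0$, this stronger requirement changes only the constant. For the public good in Example~\ref{ex:numbers}, $\bar\Gamma=2\Gamma$. For the Borda rule, $\bar\Gamma=12\Gamma$.

\subsection{Robustness}

\paragraph{Other priors}
Proposition~\ref{prop:point} holds at every profile. Fix $c$, and take any sequence of priors under which each $V_a-V_b$ falls in each unit interval with probability $O(1/n)$. Summing the bound over these intervals gives a loss of $O(\log^2n)$. The agents need not be exchangeable or share the prior. Our matching lower bound does use the form of the prior in (C) and (I).

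\paragraph{Limits of the analysis}
Theorem~\ref{thm:main} determines the leading term of the loss for a fixed finite type space. It does not identify the exact optimum for given $n$ and $c$, and with independent types it requires $c$ to be small. As in EK's main model, verification is perfect and the principal can commit. In particular, she commits to a full audit after a detected lie, which never happens under truthful play.

\appendix
\section{Appendix}

\subsection{Revelation principle}\label{app:rev}

Take any mechanism, possibly with several rounds of messages and verification. Suppose each type $\tau$ of each agent $i$ has a strategy $\varsigma_i(\tau)$ that is optimal against all strategies and all true types of the others. Define a direct mechanism that, given reports $m$, plays $\varsigma_i(m_i)$ on behalf of each $i$ and carries out the resulting verifications and decision. It uses only information that it has verified. Under truthful reports it reproduces the original decisions and costs. Every report profile corresponds to a strategy profile of the original mechanism, so the direct mechanism is strategy-proof. The same construction applies to BIC and EPIC mechanisms.

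\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first prove Lemma~\ref{lem:feasible} and Proposition~\ref{prop:point}. We then evaluate the relevant expectations in Lemma~\ref{lem:avg}, which gives the upper bound. Lemma~\ref{lem:lower} gives the lower bound.

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Let $k=|L|$, and let $b$ be the best alternative at $t$ selected in step 3. By \eqref{eq:units}, each difference $V_x-V_{x'}$ changes by at most $k$ between $m$ and $t$. The same is then true of $g_x$, of $G_x=\min_{x'\ne x}(V_x-V_{x'})^+$, and of $G=\max_xG_x$. Fix $x$, and write $\Sigma=\sum_{i\in L}q_i(x,m)$ and $\ell=G_x(m)$.

\medskip\noindent\emph{Case 1: some type is flagged.}
Then $k\ge\eta(w+G(t))/|T|$, so
\[
w+\ell\le w+G(t)+k\le 2|T|k/\eta .
\]
The first term of \eqref{eq:q} gives $\Sigma\ge K/(2|T|)\ge\log(1/\theta)$, and hence $U_x\le\theta$. If $x\ne b$, then $F_x\ge\theta$ by \eqref{eq:F}. Also $F_b\ge 1/|A|-\beta|T|=1/(2|A|)\ge\theta$.

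\medskip\noindent\emph{Case 2: no type is flagged.}
Then $F=d(t)$, and we must show that $\log\big(d_x(m)/d_x(t)\big)\le\Sigma$. The first term of \eqref{eq:q} contributes at least $Kk/(w+\ell)$ to $\Sigma$.

(a) Suppose $\ell\le w$. The function $\log\psi$ is Lipschitz with constant $2/w$. So the logarithms of the numerator and the denominator in \eqref{eq:d} each change by at most $2k/w$. Since $K\ge8$, we have $4k/w\le Kk/(w+\ell)$.

(b) Suppose $\ell>w$ and $k\le\ell/2$. Then $x$ leads at both profiles, and all other shortfalls are at least $\ell/2$ at both. On that range $|\psi'(g)|\le2/(w+g)\le4/(w+\ell)$. Therefore
\[
\log\frac{d_x(m)}{d_x(t)}\le\sum_{x'\ne x}\big|\psi(g_{x'}(t))-\psi(g_{x'}(m))\big|\le\frac{4|A|k}{w+\ell}\le\Sigma .
\]

(c) Suppose $\ell>w$ and $k>\ell/2$. The first term contributes at least $K/4\ge\log|A|$. Put $g'=g_x(t)$. Since $d_x(t)\ge\psi(g')/|A|$, it suffices to show that the second term contributes at least $2\log(1+g'/w)$. This is trivial if $g'=0$.

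So let $g'>0$. Then $b\ne x$ and $g'\ge G(t)$. Put $g=g_b(m)$, so that $g\ge\ell>w$. We have
\[
\sum_{i\in L}\big(\delta^{xb}_{m_i}-\delta^{xb}_{t_i}\big)=g+g' .
\]
As no type is flagged, at most $\eta(w+G(t))\le\eta(g+g')$ liars have types outside $B_b$. Each of them contributes at most $1$ to this sum. Every other liar contributes at most $\xi^{xb}_{m_i}$. Hence $\sum_{i\in L}\xi^{xb}_{m_i}\ge(1-\eta)(g+g')$. The second term of \eqref{eq:q} thus contributes at least
\[
(g+g')f(g)\ \ge\ (g+g')f(g+g')\ \ge\ 2\log(1+g'/w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
We have $d_x\le\psi(g_x)$, and $g_x>0$ implies $g_x\ge G$. Since $g\psi(g)\le w^2/(w+g)$, the loss from the decision is at most $|A|w^2/(w+G)$.

Agent $i$ is verified with probability at most $\sum_xd_x\,q_i(x,t)$. An alternative that does not lead has probability at most $\psi(G)$, and $\psi(G)/w\le1/(w+G)$. So the first term of \eqref{eq:q} costs at most
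\[
\frac{cn\,K(1+|A|)}{\eta\,(w+G)} .
\]
Summing the second term over agents gives the second expression in the proposition. The last claim follows from $w^2=cn$, $\kappa_{ab}\le1$ and $f\le2/w$.
\end{proof}

Let $\pi(N)$ be the prior probability of the count vector $N$, and let $r=|T|-1$. In both environments,
\begin{equation}\label{eq:llt}
R^{r}\pi(N)=p(y)+o(1)\ \text{ uniformly for bounded $y$},\qquad R^r\pi(N)\le Ce^{-|y|^2/C}.
\end{equation}
In (I) these are the multinomial local limit theorem and the standard bound from Stirling's formula. In (C),
\[
\pi(N)=\frac{n!}{(n+r)!}\,\E[p(Z)],
\]
where $Z$ is Dirichlet with parameters $(N_\tau+1)_\tau$. Then \eqref{eq:llt} follows because $p$ is uniformly continuous, $Z$ concentrates at $N/n$, and $Y$ is bounded.

\begin{lemma}\label{lem:avg}
Fix $a\ne b$ and write $g=V_a-V_b$ and $\kappa=\kappa_{ab}(N/n)$. As $w,M\to\infty$:
\begin{enumerate}
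\item[(i)] $\Pr[|g|\le1]=O(1/R)$ and $\E[1/(w+|g|)]=O(R^{-1}\log M)$.
\item[(ii)] $\E[\1\{a\text{ leads}\}\,\kappa f(g)]\le(\Gamma_{ab}+o(1))R^{-1}\log^2M$.
\item[(iii)] For every fixed $Q>1$ and every bounded open subset $O$ of the relative interior of $Y$,
\[
\E\Big[\1\{y\in O,\ Qw\le g\le R/Q\}\,\frac\kappa g\log\frac{g^2}{Qw^2}\Big]\ge\Big(\int_O\kappa_{ab}\,p\,d\nu_{ab}-o(1)\Big)\frac{\log^2M}{R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Spread the mass of each $y$ uniformly over a cube of side $1/R$ centered at $y$, in the first $r$ coordinates. Call the resulting point $\tilde y$. Its density on that cube is $R^r\pi(N)$, and $\tilde g=R\,\delta^{ab}\cdot\tilde y$ satisfies $|\tilde g-g|\le C$. For a weight $\chi(N)\in[0,1]$ and a function $\phi\ge0$,
\[
\E[\chi(N)\,\phi(\tilde g)]=\int h(z)\,\phi(Rz)\,dz,\qquad h(z)=\int R^r\pi(N)\,\chi(N)\,d\nu^z_{ab}.
\]
Here $\int h\le1$, and $h$ is bounded uniformly in $n$ by \eqref{eq:llt}. Taking $\chi=1$ gives (i).

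For (ii), take $\chi=\1\{a\text{ leads}\}\kappa$. Then $h$ vanishes below $-C/R$. As $n\to\infty$ and $z\to0$, \eqref{eq:llt} and the reverse Fatou lemma give $\limsup h(z)\le\Gamma_{ab}$, because $H_{ab}$ is closed. So for every $\varepsilon>0$ there is $z_0>0$ such that $h\le\Gamma_{ab}+\varepsilon$ on $[-z_0,z_0]$ for large $n$. The formula $f(g)=2\int_0^1(w+sg)^{-1}ds$ shows that $|f'|\le f/w$. Hence $f(g)\le(1+o(1))f(\tilde g^+)$ for $g\ge0$. Now
\[
\int_{-C/R}^{z_0}f(Rz^+)\,dz=\frac1R\Big(o(1)+\int_0^{z_0M}\frac{2\log(1+s)}{s}\,ds\Big)=(1+o(1))\frac{\log^2M}{R},
\]
while $f(Rz)=O(R^{-1}\log M)$ for $z\ge z_0$. This proves (ii).

For (iii), take $\chi=\1\{y\in O\}\kappa$. Fatou's lemma gives $\liminf h(z)\ge\int_O\kappa_{ab}\,p\,d\nu_{ab}$ as $n\to\infty$ and $z\to0$. Fix a small $z_0<1/(2Q)$. If $2Qw\le\tilde g\le z_0R$, then $Qw\le g\le R/Q$. In that range, replacing $\tilde g$ by $g$ changes $\tilde g^{-1}\log(\tilde g^2/(Qw^2))$ by a factor $1+o(1)$. Finally,
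\[
\int_{2Qw}^{z_0R}\frac1g\log\frac{g^2}{Qw^2}\,dg=(1+o(1))\log^2M.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Uniformly over strategy-proof mechanisms, $\Loss\ge(\Gamma-o(1))\,w^2R^{-1}\log^2M$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and consider the pairs $(a,b)$ with $\Gamma_{ab}>0$. By our assumptions on $\delta$, the three-way ties and the boundary of $Y$ are $\nu_{ab}$-null. So we can choose an open set $O_{ab}$ with the following properties:
\begin{itemize}
\item its closure is compact and lies in the relative interior of $Y$;
\item on its closure, every third alternative is strictly worse than both $a$ and $b$;
\item $\int_{O_{ab}}\kappa_{ab}\,p\,d\nu_{ab}\ge(1-\varepsilon)\Gamma_{ab}$.
\end{itemize}
Let $Q$ be a large constant. Let $\mathcal N_{ab}$ be the set of $N$ such that $y\in O_{ab}$ and $g=V_a-V_b$ lies in $[Qw,R/Q]$. These sets are disjoint, because on $\mathcal N_{ab}$ the alternative $a$ is first and $b$ is second.

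Below, $C$ denotes constants that may depend on the environment, on $\varepsilon$ and on the sets $O_{ab}$. They do not depend on $Q$, $n$, $c$ or the mechanism. We take $Q$ large first, and then $w$ and $M$ large. On $\mathcal N_{ab}$, all frequencies $N_\sigma/n$ are at least $1/C$, and so is $\kappa=\kappa_{ab}(N/n)$.

\medskip\noindent\textbf{Step 1: a nearby population in which $b$ leads.}
Let $\tau$ minimize $\delta^{ab}$ on $B_b$, and let $J=\{\sigma:\xi^{ab}_\sigma>0\}$. For $N\in\mathcal N_{ab}$ put
\[
\rho=\frac{(1+\varepsilon)g}{n\kappa},\qquad j_\sigma=\lceil\rho N_\sigma\rceil\quad(\sigma\in J).
\]
Obtain $N'$ from $N$ by changing $j_\sigma$ agents from type $\sigma$ to type $\tau$, for each $\sigma\in J$. We have $\rho\le C/Q$, $\rho N_\sigma\ge g/C$, and $\|N'-N\|\le Cg\le CR/Q$.

At $N'$, the difference $V_b-V_a$ equals $\sum_\sigma j_\sigma\xi^{ab}_\sigma-g$, which lies in $[\varepsilon g,\varepsilon g+C]$. Every third alternative is at least $R/C$ below $b$. Hence $b$ leads at $N'$ with margin at least $\varepsilon g$. By \eqref{eq:llt} and the continuity and positivity of $p$, we also have $\pi(N)\le2\pi(N')$.

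The map $N\mapsto N'$ is at most $C$-to-one. Indeed, suppose $N$ and $\hat N$ have the same image. Then their margins differ by at most $C$. The function $P\mapsto P_\sigma/\kappa_{ab}(P)$ is Lipschitz where $\kappa_{ab}\ge1/C$. Comparing the numbers $j_\sigma$ for $N$ and $\hat N$ therefore gives
\[
\|N-\hat N\|\le C+C\,\frac gn\,\|N-\hat N\| .
\]
Since $g/n\le1/Q$, it follows that $\|N-\hat N\|\le2C$.

\medskip\noindent\textbf{Step 2: the incentive constraint.}
Given $N$, the type profile is uniform over the profiles with these counts. Under truthful play and conditional on $N$, let $\err(N)$ be the probability that the leader is not chosen. Let $\reg(N)$ be the expected shortfall of the chosen alternative, and $\ver(N)$ the expected number of verifications. By Step 1,
\begin{equation}\label{eq:reg}
\reg(N)\ge g\,\err(N),\qquad\reg(N')\ge\varepsilon g\,\err(N').
\end{equation}

Draw $m$ uniformly with counts $N$. For each $\sigma\in J$, choose uniformly $j_\sigma$ of the agents with $m_i=\sigma$, and let $L$ be the set of all chosen agents. Obtain $t$ from $m$ by giving them type $\tau$. By symmetry, $t$ is uniform with counts $N'$. Write $X=X(m,m,s)$ and $S=S(m,m,s)$. Given $m$, these are independent of $L$. Averaging Lemma~\ref{lem:group} yields
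\begin{equation}\label{eq:avgIC}
\gamma\,\Pr[X=a,\ S\cap L=\emptyset]\le\err(N').
\end{equation}

\medskip\noindent\textbf{Step 3: small samples miss the liars.}
Put $\Lambda=\log(g^2/(Qw^2))$, so that $0<\Lambda\le2g/w$. Put $\rho'=(1+\varepsilon)\rho$. We claim that
\begin{equation}\label{eq:tangent}
\rho'|S|\ \ge\ \Lambda-e^{\Lambda}\Pr[S\cap L=\emptyset\mid m,s].
\end{equation}
This is clear if $\rho'|S|\ge\Lambda$. Otherwise $|S|\le Cn/w$. If $S$ contains $n_\sigma$ agents with report $\sigma$, then
\[
\Pr[S\cap L=\emptyset\mid m,s]=\prod_{\sigma\in J}\ \prod_{i=0}^{n_\sigma-1}\Big(1-\frac{j_\sigma}{N_\sigma-i}\Big).
\]
Here $i=o(N_\sigma)$, $j_\sigma=(1+o(1))\rho N_\sigma$ and $\rho\le C/Q$. So each factor is at least $1-(1+\varepsilon/2)\rho\ge e^{-\rho'}$, and the product is at least $e^{-\rho'|S|}$. Now \eqref{eq:tangent} follows from $e^z\ge z$ with $z=\Lambda-\rho'|S|$.

Multiply \eqref{eq:tangent} by $\1\{X=a\}$, take expectations, and use \eqref{eq:avgIC}. This gives
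\[
\rho'\ver(N)\ \ge\ \Lambda\,(1-\err(N))-e^\Lambda\err(N')/\gamma .
\]
We have $c/\rho'=w^2\kappa/((1+\varepsilon)^2g)$ and $\Lambda\le e^\Lambda=g^2/(Qw^2)$. Together with \eqref{eq:reg}, this implies
\begin{equation}\label{eq:key}
c\ver(N)\ \ge\ \frac{w^2}{(1+\varepsilon)^2}\,\frac{\kappa\Lambda}{g}-\frac CQ\big(\reg(N)+\reg(N')\big).
\end{equation}

\medskip\noindent\textbf{Step 4: summation.}
Since $\pi(N)\le2\pi(N')$ and the maps $N\mapsto N'$ are at most $C$-to-one,
\begin{equation}\label{eq:sum}
\sum_{(a,b)}\ \sum_{N\in\mathcal N_{ab}}\pi(N)\big(\reg(N)+\reg(N')\big)\le C\,\E[\reg(N)] .
\end{equation}
Multiply \eqref{eq:key} by $\pi(N)$ and sum over the disjoint sets $\mathcal N_{ab}$. For large $Q$, the subtracted terms total at most $\E[\reg(N)]$. By Lemma~\ref{lem:avg}(iii),
\[
\Loss=\E[\reg(N)]+c\,\E[\ver(N)]\ \ge\ \frac{(1-\varepsilon)\Gamma-o(1)}{(1+\varepsilon)^2}\cdot\frac{w^2\log^2M}{R}.
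\]
As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inverse-square mechanism is strategy-proof by Lemma~\ref{lem:feasible} and Remark~\ref{rem:sp}. The margin $G$ equals $|V_a-V_b|$ for some pair. So Proposition~\ref{prop:point} and Lemma~\ref{lem:avg}(i)--(ii) bound its loss by
\[
\frac{cn}{R}\Big(O\Big(\frac{\log M}{\eta}\Big)+\frac{\Gamma+o(1)}{1-\eta}\log^2M\Big).
\]
With $\eta=(\log M)^{-1/2}$, this matches Lemma~\ref{lem:lower}. The special cases follow because $M=\sqrt{n/c}$ in (C) and $M=1/\sqrt c$ in (I).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bench}]
(a) Choose a best alternative at the reported profile, and verify everyone if $G(m)\le1$. If a lie is found, choose the worst alternative of a liar instead. A lone liar is caught when $G(m)\le1$. When $G(m)>1$, his lie has not changed the leader, by \eqref{eq:units}. So the mechanism is EPIC. Its loss is $cn\Pr[G\le1]=O(cn/R)$ by Lemma~\ref{lem:avg}(i).

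For (b) and (c), use the construction in Lemma~\ref{lem:lower} for a pair with $\Gamma_{ab}>0$, with $\varepsilon$ and $Q$ fixed. By \eqref{eq:llt}, the part of $\mathcal N_{ab}$ on which $g\ge R/(2Q)$ has probability bounded away from zero.

(b) If $S$ is always empty, \eqref{eq:avgIC} gives $\err(N)+\err(N')\ge\gamma$. Now apply \eqref{eq:reg} and \eqref{eq:sum}.

(c) Here $\err(N)=\err(N')=0$, so by \eqref{eq:avgIC} the set $S$ meets $L$ almost surely. This requires $n_\sigma>N_\sigma-j_\sigma\ge n/C$ for some $\sigma\in J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EK}]
Let $\tau^+=\min T^+$ and $\tau^-=\max T^-$, omitting all terms that refer to an empty side. Let $\varsigma^2$ be the variance of a type. The type has mean zero, and
\[
\Gamma=\frac{\kappa}{\varsigma\sqrt{2\pi}},\qquad\kappa=\E[(t_i-\tau^+)^+]+\E[(\tau^--t_i)^+]>0 .
\]

We compute $\Loss^B$ following EK. Put $\chi=1$ on $T^+\setminus\{\tau^+\}$ and $\chi=-1$ on $T^-\setminus\{\tau^-\}$. Choose $\chi(\tau^+)$ and $\chi(\tau^-)$ so that $\chi$ has mean zero on each side. Then $\E[t_i\chi(t_i)]=\kappa$.

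Let $\bar d_i(\tau)$ be the interim probability of the policy when agent $i$ has type $\tau$. In a BIC mechanism, type $\tau^+$ must not gain by reporting $\tau\in T^+$. So this report is verified with probability at least $\bar d_i(\tau)-\bar d_i(\tau^+)$. Likewise, a report $\tau\in T^-$ is verified with probability at least $\bar d_i(\tau^-)-\bar d_i(\tau)$. Hence agent $i$ is verified with probability at least $\E[\chi(t_i)\bar d_i(t_i)]$. With $\omega(\tau)=\tau-c\chi(\tau)$, the principal's payoff is at most $\E[(\sum_i\omega(t_i))^+]$.

For small $c$ the function $\omega$ is increasing, and the following mechanism attains this bound. Adopt the policy if and only if $\sum_i\omega(m_i)>0$. Verify an agent if replacing his report by $\tau^+$ or $\tau^-$, according to its side, would change the decision. Decide against an agent who is caught. Monotonicity of $\omega$ makes this mechanism EPIC, and all the inequalities above are equalities.

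By the central limit theorem and uniform integrability,
\[
\lim_{n\to\infty}\frac{\Loss^B}{\sqrt n}=\frac{\varsigma-\sqrt{\E[\omega(t_i)^2]}}{\sqrt{2\pi}}=c\,\Gamma+O(c^2).
\]
Theorem~\ref{thm:main} holds along every sequence with $c\to0$ and $cn\to\infty$. It therefore also holds in the iterated limit, and dividing gives the claim.
\end{proof}

\subsection{Omitted proofs from Sections~\ref{sec:unique} and~\ref{sec:robust}}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $d$ be the decision rule of the EPIC mechanism. Let $a_i^x(m)$ be the probability that it chooses $x$ and verifies $i$ when $m$ is both the true and the reported profile. Define
\[
\bar d^{\,x}_i(m_{\le i})=\E_{t_{>i}}[d_x(m_{\le i},t_{>i})],\qquad
\alpha_i^x(m_{\le i})=\frac{\E_{t_{>i}}[a_i^x(m_{\le i},t_{>i})]}{\bar d^{\,x}_i(m_{\le i})},
\]
with $0/0=0$. The new mechanism draws $x$ from $d(m)$ and verifies each $i$ independently with probability $\alpha_i^x(m_{\le i})$. If it finds no lie, it chooses $x$. Otherwise it verifies everyone and chooses the alternative disliked by the liar with the highest index.

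The decision rule is unchanged. Under truthful play, the probability that $i$ is verified given $t_{\le i}$ is $\sum_x\bar d^{\,x}_i\alpha_i^x=\sum_x\E_{t_{>i}}[a_i^x]$, which is also unchanged.

Let type $t_i$ prefer $x$, and let $m_i\ne t_i$. In the original mechanism, a lie leads to $x$ at least when $x$ is chosen and the liar is not verified. So EPIC implies, for every $m_{-i}$,
\[
d_x(m_i,m_{-i})-a_i^x(m_i,m_{-i})\le d_x(t_i,m_{-i}).
\]
Averaging over the coordinates above $i$ gives
\begin{equation}\label{eq:seq}
\bar d^{\,x}_i(m_{<i},m_i)\,\big(1-\alpha_i^x(m_{<i},m_i)\big)\le\bar d^{\,x}_i(m_{<i},t_i).
\end{equation}

Now let the agents above $i$ be truthful in the new mechanism. Condition on $(m_{<i},t_{<i})$, which is independent of $t_{>i}$. Given the tentative decision $x$, the probability that no earlier liar is verified is
\[
h=\prod_{j<i:\ m_j\ne t_j}\big(1-\alpha_j^x(m_{\le j})\big),
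\]
and this does not depend on $m_i$ or $t_{>i}$. If $i$ reports $m_i$, he is the last liar. He then obtains $x$ only if $x$ is drawn and no liar is verified. This has probability $h$ times the left-hand side of \eqref{eq:seq}. If he is truthful, he obtains $x$ with probability at least $h$ times the right-hand side. So truth-telling is optimal.

In a spot check, agent $i$'s report matters only if he is selected, and honesty then raises his chance of $x$ from $0$ to $1$. After mixing, every lie is therefore worse than the truth by at least $\varepsilon/n$, provided later agents are truthful. We can thus delete all lies of agent $n$, then all lies of agent $n-1$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
With $B_b=T$ for all $b$, no type is ever flagged, and we may take $K=4|A|$. Case 2 in the proof of Lemma~\ref{lem:feasible} applies unchanged, so $D(m,t)=F(m,t)=d(t)$. Proposition~\ref{prop:point} and Lemma~\ref{lem:avg} then give the upper bound with $\bar\Gamma$.

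Conversely, every lie-proof mechanism satisfies, for all $m$, $t$ and $a\ne b$,
\[
\Pr_s[X(m,m,s)=a,\ S(m,m,s)\cap L=\emptyset]\le D_a(m,t)=d_a(t)\le1-d_b(t).
\]
This is the conclusion of Lemma~\ref{lem:group} with $\gamma=1$ and no restriction on $\tau$. The proof of Lemma~\ref{lem:lower} therefore applies with $B_b=T$.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60, 993--1008.
\item Azrieli, Y. and S. Kim (2014). Pareto efficiency and weighted majority rules. \emph{International Economic Review} 55, 1067--1088.
\item Ben-Porath, E., E. Dekel and B. Lipman (2014). Optimal allocation with costly verification. \emph{American Economic Review} 104, 3779--3813.
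\item Ben-Porath, E., E. Dekel and B. Lipman (2019). Mechanisms with evidence: commitment and robustness. \emph{Econometrica} 87, 529--566.
\item Das, S., F.-Y. Yu and Y. Zhang (2026). Optimally auditing adversarial agents. arXiv:2604.25085.
\item Erlanson, A. and A. Kleiner (2020). Costly verification in collective decisions. \emph{Theoretical Economics} 15, 923--954. Results are numbered as in arXiv:1910.13979.
\item Ertemel, S. (2026). An enforcement foundation for constrained equal awards. arXiv:2611.26247.
\item Ferraioli, D. and C. Ventre (2018). Probabilistic verification for obviously strategyproof mechanisms. arXiv:1804.10512.
\item Fotakis, D., C. Tzamos and M. Zampetakis (2016). Mechanism design with selective verification. \emph{ACM Conference on Economics and Computation}. Preprint arXiv:1507.02301.
\item Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45, 665--681.
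\item Glazer, J. and A. Rubinstein (2004). On optimal rules of persuasion. \emph{Econometrica} 72, 1715--1736.
\item Gouleakis, T., C. Tzamos and M. Zampetakis (2018). Certified computation from unreliable datasets. \emph{Conference on Learning Theory}. arXiv:1709.03926.
\item Hu, G. and Y. Li (2026). Vertical assignment with costly verification. arXiv:2612.01204.
\item Kattwinkel, D. and J. Knoepfle (2023). Costless information and costly verification: a case for transparency. \emph{Journal of Political Economy} 131, 504--548.
\item Lai, T. L. and H. Robbins (1985). Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics} 6, 4--22.
\item Schmitz, P. and T. Tr\"oger (2012). The (sub-)optimality of the majority rule. \emph{Games and Economic Behavior} 74, 651--665.
\item Segal, I. (2003). Coordination and discrimination in contracting with externalities: divide and conquer? \emph{Journal of Economic Theory} 113, 147--181.
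\item Stark, P. (2010). Super-simple simultaneous single-ballot risk-limiting audits. \emph{EVT/WOTE '10}.
\item Townsend, R. (1979). Optimal contracts and competitive markets with costly state verification. \emph{Journal of Economic Theory} 21, 265--293.
\item Winter, E. (2004). Incentives and discrimination. \emph{American Economic Review} 94, 764--773.
\item Zimmert, J. and Y. Seldin (2021). Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. \emph{Journal of Machine Learning Research} 22(28), 1--49.
\end{list}
\end{small}

\end{document}
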